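# A Short Proof of Optimal Motion Planning for Two Squares in a Rectilinear Environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal W$ be a rectilinear polygon with $n$ vertices, possibly with holes, in which two axis-parallel unit squares translate. Agarwal, de Berg, Holmgren, Steiger and Struijs showed that a collision-free motion of minimum total $\ell_1$-length can be computed in $O(n^4\log n)$ time. Their algorithm searches a grid, and the difficulty lies in proving that this grid carries an optimal motion. We give a short, self-contained proof, with the same grid and the same running time. We select one optimal motion by an extremal rule and show that its breakpoints are already on the grid.

## 1 Introduction

A shortest path for one square among rectilinear obstacles can be found on the grid spanned by its endpoints and the vertices of its free space. With two squares, one robot may have to travel exactly one unit above the other, which in turn travels one unit above an earlier position of the first, and so on. An efficient grid algorithm needs a bound on the length of such chains. This paper gives a simple way to obtain that bound.

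**Problem statement.** Let $\mathcal W$ be a closed rectilinear polygon, possibly with holes, with $n$ vertices, and let $\Box=[-\frac12,\frac12]^2$. The robots $A$ and $B$ are translates of $\Box$, and we identify each with its center. The *free space* of one robot is the compact set $\mathcal F=\{p: p+\Box\subseteq\mathcal W\}$. A *configuration* $\mathbf p=(p_A,p_B)$ is *free* if $p_A,p_B\in\mathcal F$ and $\|p_A-p_B\|_\infty\ge1$.

Given free configurations $\mathbf s$ and $\mathbf t$, a *feasible plan* is a continuous path of free configurations from $\mathbf s$ to $\mathbf t$. Its *cost* is the sum of the $\ell_1$-lengths of the two robots' paths. The Min-Sum problem asks for an *optimal* plan, that is, a feasible plan of minimum cost.

**Related work.** The grid property for one robot is classical; see, for example, [6]. Approximation schemes for several robots among polygonal obstacles appear in [2, 3, 4]. Kanj and Parsa [7] and S. de Berg et al. [5] combine enumeration with linear programming to obtain exact algorithms in rectangular or convex domains.

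The result we reprove is due to Agarwal et al. [1], and we know of no other proof of it. They move the segments of an optimal plan onto the grid one at a time and repair the collisions and discontinuities that this creates. The analysis takes more than thirty lemmas. They also prove, by an independent argument that we do not revisit, that minimizing the makespan is NP-hard.

**Our contributions.** We give a new proof of the following theorem, and of the grid theorem behind it (Theorem 2).

**Theorem 1** (Agarwal et al. [1]). *Given $\mathcal W$, $\mathbf s$ and $\mathbf t$, one can compute an optimal plan, or decide that no feasible plan exists, in $O(n^4\log n)$ time.*

No result of [1] is assumed, but several of our ideas come from there: the grid, the algorithm, Observation 3, the statement of Lemma 4, and the attention to moments when the robots swap sides. Lemmas 5 and 11 correspond to their bound on the number of swap intervals, and the rerouting in Lemma 12 resembles shortcuts in their Case III. Lemma 6 is a standard straightening argument, also used in [5]. Lemma 8 is the usual argument that tight constraints connect all variables at a vertex of a system of difference constraints.

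The new ingredient is the extremal choice of a plan. It forces every contact that matters to be a single horizontal step in which the robots exchange sides. Two short rerouting arguments then bound the chains. Because the chosen plan is never transformed, nothing has to be repaired, and the two coordinate directions do not interfere with each other.

## 2 The Algorithm for Min-Sum

### 2.1 Canonical-grid plans

Write $p_A=(x_A,y_A)$ and $p_B=(x_B,y_B)$. We call $y$-coordinates *heights*. The four *separating half-spaces* are

$$H_x^{\pm}=\{\mathbf p:\pm(x_B-x_A)\ge1\},\qquad H_y^{\pm}=\{\mathbf p:\pm(y_B-y_A)\ge1\}.$$

A configuration in $\mathcal F\times\mathcal F$ is free exactly when it lies in at least one of them.

Let $X_0,Y_0\subset\mathbb R$ be any finite sets such that

- the points $s_A,s_B,t_A,t_B$ lie in $X_0\times Y_0$, and
- $\mathcal F$ is a union of cells (vertices, edges and rectangles) of the grid defined by $X_0$ and $Y_0$.

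The *canonical grid* is the grid defined by

$$X=X_0+\{0,\pm1,\pm2\},\qquad Y=Y_0+\{0,\pm1,\pm2\}.$$

If $X_0$ and $Y_0$ consist of the coordinates of $s_A,s_B,t_A,t_B$ and of the vertices of $\mathcal F$, this is the grid of [1].

In a *grid move*, one robot waits at a grid point in $\mathcal F$ while the other traverses a grid edge contained in $\mathcal F$. We require the initial and final configurations of the move to lie in a common separating half-space. By convexity, a grid move is collision-free. A *canonical-grid plan* is a plan made of grid moves.

**Theorem 2.** *If a feasible plan exists, then some canonical-grid plan is optimal.*

We prove this in Section 3.

### 2.2 Computing an optimal plan

*Proof of Theorem 1.* Let $X_0$ consist of the abscissae of $s_A,s_B,t_A,t_B$ and the numbers $x\pm\frac12$, where $x$ ranges over the abscissae of the vertices of $\mathcal W$. Define $Y_0$ likewise. Whether $p+\Box\subseteq\mathcal W$ depends only on the relatively open cell of this grid that contains $p$, so the choice is valid.

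The canonical grid has $O(n^2)$ vertices and edges. Each can be tested for containment in $\mathcal F$ in $O(n)$ time, using the midpoint in the case of an edge.

Form the graph whose nodes are the free configurations with both robots at grid points, and whose edges are the grid moves, weighted by length. It has $O(n^4)$ nodes, has degree at most eight, and can be built in $O(n^4)$ time. Its paths from $\mathbf s$ to $\mathbf t$ are exactly the canonical-grid plans. Dijkstra's algorithm finds a shortest such path, if there is one, in $O(n^4\log n)$ time. By Theorem 2 this path is optimal, and if there is no path then there is no feasible plan. ∎

## 3 Existence of an optimal canonical-grid plan

Assume that a feasible plan exists. After some preliminaries (Section 3.1), we choose an extremal optimal plan (Section 3.2). We then define a graph on the horizontal parts of the two robots' paths, in which adjacent parts differ in height by one. Every component contains a part whose height is in $Y_0$ (Section 3.3). Two forbidden patterns show that such a part is always at most two edges away (Section 3.4).

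### 3.1 Tracks

A *track* is a polygonal path in the plane such that the axis-parallel bounding box of each of its edges lies in $\mathcal F$. In particular, every rectilinear path in $\mathcal F$ is a track. The $\ell_1$-length of a track is the sum of its *horizontal length* and its *vertical length*, the total variations of its two coordinates. Monotonicity is always meant in the weak sense.

**Observation 3.** *An axis-parallel segment of length at most $1$ with both endpoints in $\mathcal F$ lies in $\mathcal F$.*

Indeed, the unit squares centered at the endpoints cover every unit square centered on the segment.

**Lemma 4.** *Let $\mathbf p,\mathbf q\in H$, where $H\in\{H_x^+,H_x^-\}$. Suppose each robot has an $x$-monotone track from its position in $\mathbf p$ to its position in $\mathbf q$. Then the robots can traverse these tracks one after the other, in a suitable order, without the configuration leaving $H$. The same holds with $y$ in place of $x$.*

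*Proof.* Write $H=\{g\ge1\}$ with $g=\pm(x_B-x_A)$. We have

$$g(q_A,p_B)+g(p_A,q_B)=g(\mathbf p)+g(\mathbf q)\ge2,$$

so by symmetry we may assume $g(q_A,p_B)\ge1$. Move $A$ first and then $B$. During each of the two moves, $g$ is monotone and is at least $1$ at both ends. ∎

**Lemma 5.** *If the heights on a track $\gamma$ lie in an interval of length $1$, then there is an $x$-monotone track with the same endpoints whose vertical length is at most that of $\gamma$.*

*Proof.* Assume that $\gamma$ does not end to the left of its start. Follow $\gamma$ until it first reaches the abscissa of its final point, and go to that point vertically. Each maximal stretch that runs strictly to the left of an abscissa reached earlier begins and ends on the same vertical line. Replace each such stretch by a vertical segment.

The new segments lie in $\mathcal F$ by Observation 3. The result is $x$-monotone, and the vertical length has not increased. ∎

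### 3.2 Extremal schedules

A *schedule* is a plan $\pi:[0,m]\to\mathcal F\times\mathcal F$ from $\mathbf s$ to $\mathbf t$, with $m$ an integer, such that

- $\pi$ is affine on each *step* $[i,i+1]$, for $i=0,\dots,m-1$;
- the resulting polygonal path of each robot is a track; and
- each step has a *label*, which is a separating half-space containing $\pi(i)$ and $\pi(i+1)$.

Every schedule is feasible. We call $H_x^\pm$ the *$x$-labels* and $H_y^\pm$ the *$y$-labels*. A *leg* is a maximal run of consecutive steps with the same label. The coordinates of the robots at time $\lambda$ are written $x_A(\lambda),y_A(\lambda),x_B(\lambda),y_B(\lambda)$.

**Lemma 6.** *Some schedule is an optimal plan.*

*Proof.* The set of free configurations is the union of finitely many, say $M$, closed convex pieces $(R\times R')\cap H$. Here $R,R'\subseteq\mathcal F$ are closed cells of the grid defined by $X_0$ and $Y_0$, and $H$ is a separating half-space.

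Consider any feasible plan and any time $\lambda$ before its end. Some piece contains the configuration at times arbitrarily soon after $\lambda$, and hence also at $\lambda$. Take one straight step to the last configuration of the plan in that piece, label it with the piece's half-space, and repeat from there. No piece is used twice. So, starting at time $0$, we obtain a schedule with at most $M$ steps and no greater cost.

For a fixed sequence of labels, the schedules form a compact set, because $\mathcal F$ is compact. Hence there is a cheapest schedule with at most $M$ steps, and it is optimal. ∎

To break ties we use the function

$$f(\alpha,\beta)=e^{\max(\alpha,\beta)}+e^{-\min(\alpha,\beta)}=\max\{e^\alpha+e^{-\beta},\ e^\beta+e^{-\alpha}\}.$$

It is strictly convex, and it increases strictly when either argument moves away from the other. The *spread* of a schedule is

$$\sum_{i=0}^m\Big(f\big(x_A(i),x_B(i)\big)+f\big(y_A(i),y_B(i)\big)\Big).$$

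Among the optimal schedules, fix one, $\pi$, that has

- **(E1)** the fewest legs;
- **(E2)** subject to this, the fewest steps;
- **(E3)** subject to both, the largest spread.

The last maximum exists by compactness. These conditions are invariant under exchanging the robots, exchanging the axes, reflecting an axis, and reversing time. We use these symmetries freely.

**Proposition 7.** *At every integer time, the heights of both robots in $\pi$ belong to $Y$, and their abscissae belong to $X$.*

By symmetry it suffices to prove the statement about heights.

### 3.3 Plateaus and swaps

A *plateau* of a robot is a maximal time interval $[i,j]$ with integer endpoints, possibly $i=j$, on which its height is constant. Each integer time lies in exactly one plateau of each robot. A plateau is *anchored* if its height is in $Y_0$, and *loose* otherwise. The first and last plateaus of each robot are anchored.

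The horizontal cross-section of $\mathcal F$ is locally constant at heights outside $Y_0$. This has the following consequence.

> $(*)$ If, at some integer times in its loose plateaus, a robot's height is changed by sufficiently small amounts, then the robot still follows a track with the same endpoints. All $x$-labels remain valid.

An integer time $i$ is *tight* if $|y_A(i)-y_B(i)|=1$ and $i$ is an endpoint of a step with a $y$-label. A plateau of $A$ and a plateau of $B$ *touch* if they share a tight time. Their intersection is then called their *contact*. The *contact graph* has the plateaus as its nodes and joins those that touch.

**Lemma 8.** *Every component of the contact graph contains an anchored plateau.*

*Proof.* Otherwise, add $\varepsilon$ to the heights of all plateaus in a component without one. At a tight time, either both robots are shifted or neither is. At any other integer time, the inequalities required by $y$-labels are strict. By $(*)$, we therefore get a schedule with the same labels whenever $|\varepsilon|$ is small.

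Consecutive heights of a robot that were equal stay equal, so the cost is an affine function of $\varepsilon$ near $0$. By optimality it is constant. The spread is strictly convex in $\varepsilon$, so it increases for one sign of $\varepsilon$. This contradicts (E3). ∎

**Lemma 9.** *Let $[i,j]$ be the contact of two loose plateaus, and suppose that $y_B=y_A+1$ on it. Then:*

1. *$y_B-y_A<1$ at times $i-1$ and $j+1$.*
2. *$j=i+1$, the step $[i,i+1]$ has a $y$-label, and the steps just before and after it have opposite $x$-labels.*

*The same holds with $A$ and $B$ exchanged.*

*Proof.* Since the plateaus are loose, $0<i\le j<m$. Suppose $B$ is higher at time $i-1$ or at time $j+1$ than it is during the contact. Raise $B$ by a small $\varepsilon>0$ at the times $i,\dots,j$. Any $y$-label on a step incident to these times is $H_y^+$ and remains valid, so by $(*)$ we get a schedule.

Of the steps $[i-1,i]$ and $[j,j+1]$, one becomes cheaper by $\varepsilon$ and the other becomes dearer by at most $\varepsilon$. The costs of all other steps are unchanged. The spread increases, contradicting (E3).

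So at times $i-1$ and $j+1$, robot $B$ is no higher than during the contact. Symmetrically, $A$ is no lower. At each of these two times at least one height differs from its value in the contact, by the maximality of plateaus. This proves part 1.

By part 1, the steps $[i-1,i]$ and $[j,j+1]$ cannot have label $H_y^+$. They cannot have label $H_y^-$ either, since $B$ is above $A$ at times $i$ and $j$. So both have $x$-labels. The contact contains a tight time, so some step within $[i,j]$ has a $y$-label.

Both robots move horizontally during $[i,j]$. We can therefore replace this part by a single step, keeping both paths tracks and not increasing the cost. If the two neighboring $x$-labels were equal, we could give the new step that label, contradicting (E1). Hence they are opposite. Labeling the new step $H_y^+$ does not increase the number of legs, so (E2) gives $j=i+1$. ∎

We call the contact of two loose plateaus a *swap*. By Lemma 9, a swap is a single step and forms a leg by itself. One of its end configurations lies in $H_x^+$ and the other in $H_x^-$. Thus the robots have equal abscissae at some time in the interior of the step, its *crossing time*.

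**Lemma 10.** *Consider two distinct swaps. Let $\mathbf p$ be the initial configuration of the earlier one. Let $\mathbf q$ be the end configuration (initial or final) of the later one that lies in the same half-space $H\in\{H_x^+,H_x^-\}$ as $\mathbf p$. Then it is impossible that each robot has an $x$-monotone track from its position in $\mathbf p$ to its position in $\mathbf q$ that is no longer than the corresponding part of its path in $\pi$.*

*Proof.* The part of $\pi$ from $\mathbf p$ to $\mathbf q$ consists of whole legs. There are at least two of them, namely the earlier swap and the leg after it. Given such tracks, Lemma 4 would replace this part, at no greater cost, by steps that all have label $H$. This contradicts (E1). ∎

### 3.4 Two forbidden patterns

**Lemma 11.** *A loose plateau does not touch two distinct loose plateaus of the same height.*

*Proof.* Suppose it does. By symmetry, a plateau of $A$ at height $h+1$ touches two plateaus of $B$ at height $h$. The two contacts are swaps. Let $u$ and $v$ be the robots' common abscissae at the crossing times of the earlier and the later swap, and define $\mathbf p,\mathbf q$ as in Lemma 10.

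Robot $A$ stays at height $h+1$ from the first swap through the second. So the segment $p_Aq_A$ is an $x$-monotone track, no longer than $A$'s path.

Let $\gamma$ be $B$'s path from $p_B$ to $q_B$. If its heights lie in an interval of length $1$, put $\gamma'=\gamma$. Otherwise $\gamma$ has vertical length more than $2$, since it starts and ends at height $h$. In that case let $\gamma'$ be the path

$$p_B\to(u,h)\to(u,h+1)\to(v,h+1)\to(v,h)\to q_B,$$

which has vertical length $2$. Each horizontal segment of this path is traversed by one of the robots in $\pi$. Its vertical segments lie in $\mathcal F$ by Observation 3. So it is a track.

In both cases, Lemma 5 applied to $\gamma'$ gives an $x$-monotone track from $p_B$ to $q_B$ whose vertical length is at most that of $\gamma$. Being $x$-monotone, it also has horizontal length at most that of $\gamma$. This contradicts Lemma 10. ∎

**Lemma 12.** *The contact graph has no path $P_0P_1P_2P_3$ with heights $h,h+1,h+2,h+3$ in which $P_1,P_2,P_3$ are loose.*

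*Proof.* Suppose it does. We may assume that $P_0,P_2$ belong to $A$ and $P_1,P_3$ belong to $B$. The heights during the three contacts are as follows.

| Contact | $y_A$ | $y_B$ |
|---|---|---|
| $C_1=P_0\cap P_1$ | $h$ | $h+1$ |
| $C_2=P_1\cap P_2$ | $h+2$ | $h+1$ |
| $C_3=P_2\cap P_3$ | $h+2$ | $h+3$ |

The contacts are pairwise disjoint. Since $y_B$ is constant between $C_1$ and $C_2$, and $y_A$ is constant between $C_2$ and $C_3$, the contact $C_2$ lies between the other two. Reversing time if necessary, assume that $C_1$ comes first.

Both $C_2$ and $C_3$ are swaps. Let $\lambda<\mu$ be their crossing times, and let $u$ and $v$ be the robots' common abscissae at these times. Write $C_2=[i,i+1]$. We have $y_B(i-1)=h+1$, so part 1 of Lemma 9 gives $y_A(i-1)<h+2$. Hence $h<y_A<h+2$ just before time $i$.

Let $\tau$ be the last time before $i$ at which $y_A\in\{h,h+2\}$. It exists, and is not earlier than $C_1$, because $y_A=h$ on $C_1$. Throughout $[\tau,\lambda]$ we have $y_B=h+1$ and $y_A\le h+2$.

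Consider the following route for $B$:

$$\rho:\quad (x_B(\tau),h+1)\to(u,h+1)\to(u,h+2)\to(v,h+2)\to(v,h+3).$$

Its horizontal segments are traversed in $\pi$ by $B$ and by $A$, respectively. Its vertical segments lie in $\mathcal F$ by Observation 3.

*Claim: $B$ can traverse $\rho$ while $A$ waits at its position at time $\tau$.*

This is clear if $y_A(\tau)=h$, so let $A$ be at $(w,h+2)$. Suppose $w$ is within distance $1$ of the interval between $u$ and $v$. Then, by Observation 3, the segment from $(w,h+2)$ to $(u,h+2)$ lies in $\mathcal F$. Robot $A$ could follow this segment during $[\tau,\lambda]$ while $B$ moves as before at height $h+1$. This is feasible, and it is strictly cheaper, because in $\pi$ robot $A$ dips below height $h+2$ during that time.

So $w$ is at distance more than $1$ from the interval. The robots are therefore separated vertically on the first segment of $\rho$, and horizontally on the rest of it. This proves the claim.

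Now replace the part of $\pi$ during $[\tau,\mu]$ by two moves:

- **M1.** $B$ traverses $\rho$.
- **M2.** $A$ follows its old path to its position $(u,h+2)$ at time $\lambda$, and then goes straight to $(v,h+2)$.

Move M1 is feasible by the claim. Move M2 is feasible because $B$ is now at height $h+3$ and $A$ stays at height at most $h+2$. The moves end in $\pi(\mu)$. Their total cost is at most the cost of $\pi$ on $[\tau,\lambda]$ plus $2|u-v|+2$.

By optimality, $\pi$ costs at most $2|u-v|+2$ on $[\lambda,\mu]$. During this interval $B$ rises by $2$, and each robot travels from abscissa $u$ to abscissa $v$. So both robots are $x$-monotone on $[\lambda,\mu]$.

The times $\lambda$ and $\mu$ are interior to the steps $C_2$ and $C_3$, on which $\pi$ is affine. Hence both robots are $x$-monotone from the start of $C_2$ to the end of $C_3$. Their own paths now contradict Lemma 10. ∎

### 3.5 Completing the proof

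*Proof of Proposition 7.* We show that every plateau is within distance two of an anchored plateau in the contact graph. Touching plateaus differ in height by one, so this puts all heights at integer times in $Y_0+\{0,\pm1,\pm2\}=Y$.

Suppose some plateau is farther away. By Lemma 8 there is a shortest path $P_0P_1P_2P_3\cdots$ to it from the set of anchored plateaus. Then $P_0$ is anchored and $P_1,P_2,P_3$ are loose.

Let $h\in Y_0$ be the height of $P_0$. After a reflection, $P_1$ has height $h+1$. The plateau $P_2$ is loose, so its height is not $h$ and must be $h+2$. Thus $P_3$ has height $h+1$ or $h+3$. Lemma 11 excludes the first possibility, and Lemma 12 excludes the second. ∎

*Proof of Theorem 2.* Consider a step of $\pi$, with label $H$. By Proposition 7, each robot moves between two grid points, and their bounding box lies in $\mathcal F$. Replace each robot's segment by an L-shaped path on the boundary of this box. These paths consist of grid edges, are monotone in both coordinates, and have the same $\ell_1$-lengths as the segments.

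By Lemma 4, the robots can traverse them one after the other within $H$. This is a sequence of grid moves. Doing this for every step gives a canonical-grid plan with the same cost as $\pi$. ∎

## 4 Conclusion

We have shown that, in a suitably chosen optimal plan, every height is tied to a height in $Y_0$ by a chain of at most two contacts, and likewise for abscissae. This yields the canonical-grid theorem and the $O(n^4\log n)$ bound of [1]. Our argument does not settle two questions raised there:

- Can the running time be reduced to $O(n^2\log n)$?
- Is there an $n^{O(k)}$-time algorithm for $k$ squares? Lemma 8 extends naturally to that setting, but the rerouting arguments rely on there being no third robot in the way.
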